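\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The exact decay rate for regular data]{Energy decay for the damped wave equation:\\ the exact rate for regular data}
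\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best exponential decay rate of damped waves whose initial data have $s$ derivatives more than the energy requires. On every Anosov surface, for every smooth nonzero damping and small $s$, half of this rate is the smaller of two numbers: the spectral gap, and the minimum over invariant measures of the mean damping plus $s$ times the Lyapunov exponent. For strong damping the formula holds for all $s\geq0$. It extends to a class of manifolds of arbitrary dimension, including the negatively curved locally symmetric ones, under a geometric condition on the least damped geodesics. No pressure condition is assumed. The corresponding upper bound holds on every compact manifold.
\end{abstract}
\maketitle

\section{Introduction}

The speed at which a damped wave loses its energy depends on the geodesic flow, on the spectrum of the equation, and on the regularity of the initial data. For data of finite energy, an exact formula is due to Lebeau. This paper gives such a formula for more regular data.

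Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\geq2$. Let $a\in C^\infty(M)$ satisfy $a\geq0$ and $a\not\equiv0$. We consider
\begin{equation}\label{dwe}
(\partial_t^2-\Delta+2a\partial_t)u=0,\qquad (u,i\partial_tu)|_{t=0}=\bo .
\end{equation}
Put $\cH^s=H^{1+s}\times H^s$ and $\cH=\cH^0$. Then $(u,i\partial_tu)=e^{-it\cB}\bo$, where
\[
\cB=\begin{pmatrix}0&1\\-\Delta&-2ia\end{pmatrix},\qquad D(\cB)=\cH^1 .
\]
The spectrum of $\cB$ is discrete. It consists of the numbers $\tau$ for which
\[
P(\tau)=-\Delta-\tau^2-2ia\tau
\]
is not invertible. Apart from the simple eigenvalue $0$, which corresponds to the constants, it lies in $\{\Im\tau<0\}$. The spectral gap is
\[
G=\inf\{-\Im\tau:\ \tau\in\Spec\cB\setminus\{0\}\}.
\]
With $E(u,t)=\frac12(\|\partial_tu\|^2+\|\nabla u\|^2)$, the best decay rate for data in $\cH^s$, introduced by Schenck \cite{Sch}, is
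\[
\rho(s)=\sup\big\{\beta\geq0:\ \exists C,\ \forall\bo\in\cH^s,\ \forall t\geq 0,\quad E(u,t)\leq Ce^{-\beta t}\|\bo\|_{\cH^s}^2\big\}.
\]

Let $\Phi^t$ be the geodesic flow on $S^*M$, let $\mathcal M$ be the set of its invariant probability measures, and let $a_-=\min_{\mathcal M}\int a\,d\mu$. Lebeau \cite{Leb} proved that
\begin{equation}\label{lebeau}
\rho(0)=2\min(G,a_-).
\end{equation}
This number is positive exactly under the geometric control condition \cite{RT,BLR}. Regular data can decay exponentially without that condition. In negative curvature, Schenck \cite{Sch} showed that $\rho(s)>0$ for $s\geq d/2$ if a certain topological pressure is negative, and that $\rho(s)=2G$ for these $s$ if $G$ is smaller than the modulus of the pressure. In dimension two, Jin \cite{Jin} for hyperbolic surfaces and Dyatlov, Jin and Nonnenmacher \cite{DJN} for Anosov surfaces proved that $\rho(s)>0$ for all $s>0$ and all dampings. They used the fractal uncertainty principle of Bourgain and Dyatlov \cite{BD}.

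These results leave open the value of $\rho(s)$ whenever it is not $2G$. The same question arises in scattering theory. There, polynomial resolvent bounds in strips are proved in \cite{NZ,Vac}, and Dyatlov and Waters \cite{DW} bound the loss of derivatives from below by means of a Lyapunov exponent.

To state the answer, put $J_t(z)=\|d\Phi^t(z)\|$ and
\[
\lambda(\mu)=\lim_{t\to+\infty}\frac1t\int\log J_t\,d\mu,\qquad
\Lambda(s)=\inf_{\mu\in\mathcal M}\Big(\int a\,d\mu+s\,\lambda(\mu)\Big).
\]
Thus $\lambda(\mu)$ is the top Lyapunov exponent and $\Lambda(0)=a_-$. We will show that \eqref{lebeau} persists with $\Lambda(s)$ in place of $a_-$.

\medskip
\textbf{Dynamical assumptions.} The \emph{least damped set} $K\subset S^*M$ is the closure of the union of the supports of all $\mu\in\mathcal M$ with $\int a\,d\mu=a_-$. We use two assumptions.
\begin{itemize}
\item[(A)] The flow is Anosov, and its unstable bundle has a continuous invariant splitting $E^u=E^{uu}\oplus E^w$, with $d_1=\dim E^{uu}\geq1$, such that for some $C,c>0$ and all $t\geq0$,
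\[
|d\Phi^tv|\geq C^{-1}J_t|v|\ \text{ on }E^{uu},\qquad |d\Phi^tv|\leq Ce^{-ct}J_t|v|\ \text{ on }E^w .
\]
\item[(B)] $K$ contains no nonconstant $C^1$ curve tangent to $E^{uu}$.
\end{itemize}
We allow $E^w=0$. Assumption (A) holds on Anosov surfaces and on negatively curved locally symmetric spaces. It also holds for metrics $C^2$-close to a complex hyperbolic one, since a dominated line bundle persists under perturbation.

On an Anosov surface, (B) holds for every nonconstant $a$; see Section \ref{s:energy}. In constant curvature $-1$ we have $\Lambda(s)=a_-+s$. In that case, pushing a curve forward and passing to the limit shows that (B) can fail only if $K$ contains a whole horocycle. So (B) holds, for instance, if $a_-=0$ and every horocycle meets $\{a>0\}$.

\medskip
\textbf{Main results.} The first result is a spectral gap at high frequencies, with a precise resolvent bound.

\begin{thm}[Spectral gap]\label{t:gap}
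Assume (A) and (B). There is $s_0\in(0,1)$ with the following property. If $0<s\leq s_0$ and $0\leq\nu<\Lambda(s)$, there are $e_0,C>0$ such that the region $|\Re\tau|\geq e_0$, $-\nu\leq\Im\tau\leq1$ contains no eigenvalue, and in this region
\[
\|(\tau-\cB)^{-1}\|_{\cH\to\cH}\leq C|\tau|^s .
\]
The same $s_0$ works for all the dampings $\sigma a$ with $\sigma\geq1$.
\end{thm}

\begin{thm}[Eigenvalue expansion]\label{t:exp}
With $s,\nu$ as in Theorem \ref{t:gap}, let $\Pi_0,\dots,\Pi_N$ be the spectral projectors of the finitely many eigenvalues with $\Im\tau\geq-\nu$. Then
\[
\Big\|e^{-it\cB}\bo-\sum_{j=0}^Ne^{-it\cB}\Pi_j\bo\Big\|_{\cH}\leq Ce^{-\nu t}\|\bo\|_{\cH^s},\qquad t\geq0 .
\]
\end{thm}

The next theorem is the main result.

\begin{thm}[Exact decay rate]\label{t:rate}
For every $(M,g)$, every damping and every $s\geq0$, we have $\rho(s)\leq2\min(G,\Lambda(s))$. Under (A) and (B),
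\begin{equation}\label{formula}
\rho(s)=2\min\Big(G,\ \min_{\mu\in\mathcal M}\Big(\int a\,d\mu+s\,\lambda(\mu)\Big)\Big)
\end{equation}
for $0\leq s\leq s_0$. If moreover $a$ is replaced by $\sigma a$ with $\sigma$ large enough, then \eqref{formula} holds for all $s\geq0$.
\end{thm}

\begin{cor}\label{c:surf}
On an Anosov surface, \eqref{formula} holds for every damping $a$ when $s$ is small enough. It holds for all $s\geq0$ for the damping $\sigma a$ when $\sigma$ is large enough.
\end{cor}

In the strongly damped case, the spectrum therefore governs the decay if and only if $s\geq\max_\mu(G-\int a\,d\mu)/\lambda(\mu)$. On a hyperbolic surface without geometric control the formula reads $\rho(s)=2\min(G,s)$.

\begin{rem}
The number $s_0$ comes from a fractal uncertainty exponent and may be very small. We do not determine $\rho(s)$ for $s>s_0$ when $G>\Lambda(s_0)$. For a general negatively curved metric in dimension $d\geq3$, where (A) may fail, we prove only the upper bound.
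\end{rem}

\subsection{Semiclassical reduction}
Let $h>0$ be small and put $L=\log(1/h)$. Our semiclassical notation is recalled in Appendix \ref{app}. Let $P_0=f(-h^2\Delta)$, where $f\in C_c^\infty((0,\infty))$ is real and equals the square root on $[1/16,16]$. As in \cite{Jin}, we factor the equation. There is a compactly microlocalized pseudodifferential operator $Q$ such that $\cP=P_0-ihQ$ satisfies
\begin{equation}\label{factor}
\cP^2+2iha\cP+h^2\Delta=\cO(h^\infty)\quad\text{microlocally on }\{1/3\leq|\xi|\leq3\}.
\end{equation}
Indeed, the term of order $h$ vanishes if the principal symbol of $Q$ equals $a$ on $\{1/4\leq|\xi|\leq4\}$, and each further term of the symbol is found by a division by $2|\xi|$. We take the principal symbol nonnegative everywhere. Set
\[
\cU^t=e^{-it\cP/h},\qquad\cU_0^t=e^{-itP_0/h}.
\]
Then $\cU_0^t$ is unitary and $\|\cU^t\|\leq e^{C|t|}$. An \emph{energy cutoff} is a smooth function of $|\xi|$, with values in $[0,1]$, compactly supported in $\{2/3<|\xi|<3/2\}$. All our decay estimates come from the following statement.

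\begin{thm}\label{t:semi}
Assume (A) and (B). There is $s_0\in(0,1)$, valid for all the dampings $\sigma a$ with $\sigma\geq1$, such that for $0<s\leq s_0$, $0\leq\nu<\Lambda(s)$, $T>0$ and any energy cutoff $\chi$,
\[
\|\cU^t\Op(\chi)\|\leq Ch^{-s}e^{-\nu t},\qquad0\leq t\leq TL .
\]
\end{thm}

A wave packet can follow a trajectory until $J_t$ reaches $1/h$. To prove Theorem \ref{t:semi}, we must show that an additional decay starts right at that time, on every weakly damped trajectory. More precisely, paths with $J_t=h^{-1-\theta}$ must gain a factor $h^{\beta\theta}$, with $\beta$ \emph{independent of} $\theta$ as $\theta\to0$. This is Proposition \ref{p:key}. We obtain it by cutting a path into two long pieces, which are pseudodifferential, and a short middle piece, on which the propagator can be linearized.

Several ingredients are borrowed. Stopping times defined by the Jacobian appear in Rivi\`ere \cite{Riv}, and are combined with almost orthogonality and porosity in \cite{DJN}. Sorting paths by the time they spend in the damped region comes from \cite{DJ,Jin}. The use of the fastest unstable directions is due to \cite{DJe,ADM}. Kim and Miller \cite{KM} applied Cohen's uncertainty principle \cite{Coh} to eigenfunctions on hyperbolic manifolds. Our upper bound on $\rho(s)$ adapts the long Gaussian beams of \cite{DW}.

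\section{Quantum dynamics and spectral gap}

\subsection{Expansion and damping along the flow}
We extend $\Phi^t$ as the Hamiltonian flow of $|\xi|$. On $\cE=\{1/2\leq|\xi|\leq2\}\simeq S^*M\times[1/2,2]$ it acts trivially on the second factor. Functions, subsets and bundles on $S^*M$ are extended to $\cE$ accordingly. For a positive H\"older function $\psi$ on $S^*M$ and $t\in\R$, put
\[
\Psi_t=\Big|\int_0^t\psi\circ\Phi^r\,dr\Big|,\qquad A_t=\int_0^ta\circ\Phi^r\,dr .
\]
We call $\psi$ a \emph{majorant} if $J_t\leq Ce^{\Psi_t}$ for $t\geq0$. Since $d\Phi^t$ is symplectic, $J_{-t}\circ\Phi^t\asymp J_t$, and the same bound then holds for $t\leq0$. The next lemma requires no hyperbolicity.

\begin{lem}\label{l:flow}
Let $\psi$ be a majorant and $f\in C^\infty(S^*M)$.

(a) For $j\geq1$, the derivatives of order $j$ at $z$ of $\Phi^t$ and of $\int_0^tf\circ\Phi^rdr$ are $\cO_j(e^{j\Psi_t(z)})$.

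(b) There is $c_0>0$ such that, if $e^{\Psi_t(z)}d(z,z')\leq c_0$, then
\[
d(\Phi^tz,\Phi^tz')\leq Ce^{\Psi_t(z)}d(z,z'),\qquad|\Psi_t(z)-\Psi_t(z')|+|A_t(z)-A_t(z')|\leq C .
\]
\end{lem}

\begin{proof}
It suffices to treat $t\geq0$. We prove (a) by induction on $j$, in a finite atlas. For $j\geq2$ the chain rule gives $D^j\Phi^{n+1}=d\Phi^1\cdot D^j\Phi^n+\cO(e^{j\Psi_n})$. Hence
\[
|D^j\Phi^n|\leq C\sum_{l<n}e^{\Psi_n-\Psi_l}e^{j\Psi_l}\leq Ce^{j\Psi_n},
\]
because $\min\psi>0$. The bound for the integral follows.

For (b), join $z$ to $z'$ by a shortest path. As long as $\Psi_r$ varies by at most $1$ on this path, its image under $\Phi^r$ has length at most $Ce^{\Psi_r(z)}d(z,z')\leq Cc_0e^{-(t-r)\min\psi}$. By H\"older continuity, the variation of $\Psi_r$ is then at most $1/2$ if $c_0$ is small. So the length bound persists up to $r=t$, and it gives all the claims.
\end{proof}

For the rest of this section we assume (A) and (B). The bundle $E^{uu}$ is H\"older continuous and tangent to a foliation with uniformly smooth leaves \cite{Pes}. By (A), $J_t\asymp|\det d\Phi^t|_{E^{uu}}|^{1/d_1}$ for $t\geq0$. So there is a H\"older function $\psi_0$ with
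\begin{equation}\label{psi0}
J_t\asymp\exp\int_0^t\psi_0\circ\Phi^r\,dr,\qquad t\geq0 .
\end{equation}
Replacing $\psi_0$ by a long time average, we may assume that it is positive. Put $\lambda_-=\min\psi_0$ and $\lambda_+=2\max\psi_0$. Then $\lambda(\mu)=\int\psi_0\,d\mu$. In particular the infimum defining $\Lambda$ is attained, $\Lambda$ is continuous, and
\begin{equation}\label{Lbounds}
a_-+s\lambda_-\leq\Lambda(s)\leq a_-+s\lambda_+ .
\end{equation}

\begin{lem}\label{l:weak}
Given $\alpha,\delta>0$, there is $\gamma>0$ such that, for all large integers $n$,
\[
A_n(z)\leq(a_-+\gamma)n+1\ \Longrightarrow\ \#\{0\leq j<n:\ d(\Phi^jz,K)>\delta\}\leq\alpha n .
\]
The same $\gamma$ works for $\sigma a$, $\sigma\geq1$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples with $\gamma\to0$ and $n\to\infty$. A weak limit of the normalized length measures on these orbit segments, projected to $S^*M$, is invariant and has mean damping $a_-$. It is therefore supported in $K$. But $K$ is invariant, so these segments spend a fraction at least $\alpha$ of their time at a distance from $K$ that is bounded below. This is a contradiction. Finally, $\sigma a$ has the same set $K$, and the hypothesis for $\sigma a$ implies the one for $a$.
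\end{proof}

\subsection{Discrete time evolution}
Fix $s>0$, $0\leq\nu<\Lambda(s)$ and $\gamma>0$, with $s\lambda_+\leq\gamma/2$. Let $\eps>0$ be small, and choose a smooth majorant $\psi$ with $\psi_0\leq\psi\leq(1+\eps)\psi_0$. Then $\lambda_-\leq\psi\leq\lambda_+$, and for $t\geq0$,
\begin{equation}\label{psi}
\log J_t-C\leq\Psi_t\leq(1+\eps)\log J_t+C,\qquad A_t+s\Psi_t\geq\nu t-C .
\end{equation}
The last inequality holds because $\int(a+s\psi)\,d\mu\geq\Lambda(s)>\nu$ for all $\mu\in\mathcal M$.

We stop the evolution each time $\Psi$ has increased by $\eps L$. Let $\phi\in C^\infty(\R)$ be nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
\phi_n=\phi(\Psi_n-\eps L),\qquad\phi_n^a=\phi(A_n-(a_-+\gamma)n).
\]
For each integer $t\geq0$,
\begin{equation}\label{partition}
1=\phi_t+\sum_{n=1}^t(\phi_{n-1}-\phi_n)\phi_n^a+\sum_{n=1}^t(\phi_{n-1}-\phi_n)(1-\phi_n^a).
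\end{equation}
A \emph{block} of duration $n$ is an operator
\[
B=e^{\nu n}h^{s\eps}\,\cU^n\Op(b),
\]
where $b$ is an energy cutoff times the $n$-th term of one of the two sums in \eqref{partition}. We call the block \emph{weak} for the first sum and \emph{strong} for the second. On $\supp b$ we have $\eps L\leq\Psi_n\leq\eps L+C$. Discarding blocks with $b=0$, we get
\[
\eps L/\lambda_+\leq n\leq(\eps L+C)/\lambda_- .
\]
By Lemma \ref{l:flow}(a), the symbols $b$ are bounded in $S_\eps$.

By \eqref{psi}, $e^{-A_n}\leq Ce^{-\nu n}h^{-s\eps}$ on $\supp b$. For a strong block, \eqref{Lbounds} gives $A_n\geq(\nu+\gamma/2)n$ there. So the Egorov theorem of the appendix (Lemma \ref{l:egorov}) yields
\begin{equation}\label{blocknorm}
\|B\|\leq C\ \text{ for all blocks},\qquad\|B\|\leq Ch^{\gamma\eps/(2\lambda_+)}\ \text{ for strong blocks}.
\end{equation}
In the same way, $\|\cU^n\Op(\chi\phi_n)\|\leq Ce^{-\nu n}h^{-s\eps}$. The essential estimate is the following one. Its proof is postponed to Section \ref{s:key}.

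\begin{prop}[Decay from the Ehrenfest time on]\label{p:key}
There are $\gamma,\beta,\theta_0\in(0,1)$, independent of $s,\nu,\eps$ and valid for all the dampings $\sigma a$ with $\sigma\geq1$, with the following property. If $k\eps=1+\theta$ with $0\leq\theta\leq\theta_0$, then any product of $k$ blocks satisfies
\[
\|B_k\cdots B_1\|\leq Ch^{\beta(\theta-100\eps)},
\]
with $C$ independent of $h$ and of the durations.
\end{prop}

\subsection{Proof of Theorem \ref{t:semi}}
Take $s_0=\min(\beta\theta_0/4,\gamma/(2\lambda_+))$ and $\eps<\theta_0/202$. We may assume that $t$ is an integer. Choose energy cutoffs $\chi_1=\chi,\chi_2,\dots$, each equal to $1$ near the support of the previous one.

Apply \eqref{partition} to $\chi_1$ in $\cU^t\Op(\chi_1)$. After each block so produced, insert $\Op(\chi_2)$, which costs $\cO(h^\infty)$ by Lemma \ref{l:egorov}. Then apply \eqref{partition} to $\chi_2$ with the remaining time, and continue. The process stops after at most $T\lambda_+/\eps$ blocks. Modulo $\cO(h^\infty)$, it writes $e^{\nu t}\cU^t\Op(\chi)$ as a sum of $\cO(L^C)$ terms
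\[
h^{-sk\eps}\,\mathcal R\,B_k\cdots B_1,\qquad\|\mathcal R\|\leq Ch^{-s\eps}.
\]

Cut the product into groups of $k_0=\lfloor(1+\theta_0)/\eps\rfloor$ blocks and a last group of $k'<k_0$ blocks. Give each block one factor $h^{-s\eps}$. By Proposition \ref{p:key}, a full group contributes at most
\[
Ch^{-s(1+\theta_0)+\beta(\theta_0-101\eps)}\leq C .
\]
If $k'\eps\leq1$, the last group contributes at most $Ch^{-s}$. If $k'\eps=1+\theta>1$, it contributes at most $Ch^{-s+(\beta-s)\theta-100\eps}\leq Ch^{-s-100\eps}$. Therefore
\[
\|\cU^t\Op(\chi)\|\leq Ch^{-s-102\eps}e^{-\nu t}.
\]
By continuity, $\nu<\Lambda(s')$ for some $0<s'<s$. Applying the last bound with $s'$ in place of $s$ and with $102\eps\leq s-s'$ proves the theorem. \qed

\section{Eigenvalue expansion and energy decay}

\subsection{Resolvent estimates}
We prove Theorem \ref{t:gap}. By complex conjugation we may assume $\Re\tau=1/h>0$. Let $u\in H^2$ and $f=h^2P(\tau)u$, and let $\chi$ be an energy cutoff equal to $1$ near $S^*M$. The operator $h^2P(\tau)$ is elliptic away from $S^*M$. By \eqref{factor}, microlocally on $\cE$,
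\[
h^2P(\tau)=(\cP+h\tau+2iha)(\cP-h\tau),
\]
and the first factor is elliptic there. So $v=\Op(\chi)u$ satisfies
\[
\|u-v\|+\|(\cP-h\tau)v\|\leq C\|f\|+\cO(h^\infty)\|u\| .
\]
Duhamel's formula gives
\[
v=e^{iTL\tau}\cU^{TL}v+\frac ih\int_0^{TL}e^{it\tau}\cU^t(\cP-h\tau)v\,dt .
\]
A larger energy cutoff can be inserted in front of $(\cP-h\tau)v$ at the cost of $\cO(h^\infty)\|u\|$. Apply Theorem \ref{t:semi} with some $\nu'\in(\nu,\Lambda(s))$ and with $T=1/(\nu'-\nu)$. The first term on the right is $\cO(h^{1-s})\|u\|$. We obtain $\|u\|\leq Ch^{-1-s}\|f\|$ for small $h$.

Since $P(\tau)$ is Fredholm of index zero, $R(\tau)=P(\tau)^{-1}$ exists and has norm $\cO(|\tau|^{s-1})$ on $L^2$. The inequality $\|\nabla u\|^2\leq|\langle P(\tau)u,u\rangle|+C|\tau|^2\|u\|^2$, the same inequality for the adjoint, and duality give
\[
\|R(\tau)\|_{H^{-j}\to H^l}\leq C|\tau|^{s-1+j+l},\qquad j,l\in\{0,1\}.
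\]
The solution of $(\tau-\cB)(u_0,u_1)=(f_0,f_1)$ is
\[
u_1=R(\tau)(\Delta f_0-\tau f_1),\qquad u_0=\tau^{-1}(u_1+f_0).
\]
Theorem \ref{t:gap} follows. \qed

\smallskip
The identity $(\tau-\cB)^{-1}=\tau^{-1}(1+(\tau-\cB)^{-1}\cB)$ bounds the resolvent from $\cH^1$ to $\cH$ by $C|\tau|^{s-1}$. By interpolation, in the region of Theorem \ref{t:gap},
\begin{equation}\label{resHs}
\|(\tau-\cB)^{-1}\|_{\cH^s\to\cH}\leq C .
\end{equation}

\subsection{Eigenvalue expansion}
We prove Theorem \ref{t:exp} by the usual Plancherel argument, as in \cite{Sch}. Let $\Pi=\sum\Pi_j$. By \eqref{resHs}, the family $(\tau-\cB)^{-1}(1-\Pi):\cH^s\to\cH$ is holomorphic and bounded on the strip $-\nu\leq\Im\tau\leq1$. Put
\[
\mathbf r(t)=e^{-it\cB}(1-\Pi)\bo,\qquad\mathbf v=(1-\phi(t))\mathbf r,\qquad\mathbf g=-\phi'(t)\mathbf r .
\]
Then $(\partial_t+i\cB)\mathbf v=\mathbf g$. The function $\mathbf g$ is supported in $[0,1]$, and $\|\mathbf g\|_{L^2(\R;\cH^s)}\leq C\|\bo\|_{\cH^s}$. For $\Im\tau>0$,
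\[
\int e^{it\tau}\mathbf v\,dt=i(\tau-\cB)^{-1}(1-\Pi)\int e^{it\tau}\mathbf g\,dt .
\]
The right side is holomorphic in the strip, and its $L^2$ norms on horizontal lines are at most $C\|\bo\|_{\cH^s}$. By the Paley--Wiener theorem, $\|e^{\nu t}\mathbf v\|_{L^2(\R;\cH)}\leq C\|\bo\|_{\cH^s}$. Finally, the semigroup property gives $\|\mathbf r(t)\|_\cH\leq C\|\mathbf v\|_{L^2([t-1,t];\cH)}$ for $t\geq2$. \qed

\subsection{Slowly decaying waves}
We prove the upper bound in Theorem \ref{t:rate}, with no assumption on the flow. Eigenmodes show that $\rho(s)\leq2G$. By ergodic decomposition, it remains to prove
\begin{equation}\label{upper}
\rho(s)\leq2\big(\bar a+s\lambda(\mu)\big),\qquad\bar a=\int a\,d\mu,
\end{equation}
for every ergodic $\mu$.

Fix a small $\eps>0$. Take $N$ large and a smooth positive function $\psi\geq N^{-1}\log J_N$ with $\bar\psi:=\int\psi\,d\mu\leq\lambda(\mu)+\eps$. It is a majorant: cut $[0,t]$ at the points of $r+N\mathbb Z$, use the subadditivity of $\log J_t$, and average over $r\in[0,N]$.

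Let $z_0$ be Birkhoff typical for $\mu$ in both time directions. Put
\[
n=\lfloor\eps L/\bar\psi\rfloor,\qquad k=\lfloor1/(2\eps)\rfloor-4,\qquad z_j=\Phi^{jn}z_0 .
\]
For $|j|\leq k$ we have $\Psi_{\pm n}(z_j)=\eps L+o(L)$ and $A_{\pm n}(z_j)=\pm n\bar a+o(L)$.

Let $v_0$ be a normalized Gaussian wave packet at $z_0$, and let $v_j=\cU^{jn}v_0$. We claim that for $|j|\leq k$,
\[
v_j=\Op(b_j)v_j+\cO(h^\infty),
\]
where $b_j\in S_{1/2-2\eps}$ is supported in a ball about $z_j$ of radius $r_j=h^{1/2-(|j|+2)\eps+o(1)}$. This is clear for $j=0$. Since $r_je^{\Psi_{\pm n}(z_j)}\to0$, Lemma \ref{l:flow}(b) applies on each of these balls for times $|t|\leq n$. Lemma \ref{l:egorov} then gives the claim by induction on $|j|$.

The same two lemmas give
\[
\|v_{j\pm1}\|\leq e^{\mp n\bar a+o(L)}\|v_j\|+\cO(h^\infty).
\]
Using both signs, we get $\|v_j\|=e^{-jn\bar a+o(L)}$ for $|j|\leq k$. The lemmas also show that $\cU^tv_0$ remains microlocalized near $S^*M$ for $|t|\leq kn$.

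Let $\chi$ be an energy cutoff equal to $1$ near $S^*M$. By \eqref{factor}, the function $\chi(h\sqrt{-\Delta})\,\cU^tv_{-k}$ solves the equation in \eqref{dwe} up to $\cO(h^\infty)$ for $0\leq t\leq2kn$. The exact solution $u$ with the same initial data $\bo$ therefore satisfies
\[
\|\bo\|_{\cH^s}\leq Ch^{-1-s}\|v_{-k}\|,\qquad E(u,2kn)^{1/2}\geq C^{-1}h^{-1}\|v_k\| .
\]
If $\beta$ is an admissible rate in the definition of $\rho(s)$, it follows that $kn\beta\leq2kn\bar a+sL+o(L)$. Letting $h\to0$ gives $\beta\leq2\bar a+s\bar\psi/(k\eps)$. Letting $\eps\to0$ gives \eqref{upper}. \qed

\subsection{Energy decay}\label{s:energy}
We finish the proof of Theorem \ref{t:rate}. The case $s=0$ is \eqref{lebeau}. Let $0<s\leq s_0$. Theorem \ref{t:gap} shows that $G>0$. If $0\leq\nu<\min(G,\Lambda(s))$, only the eigenvalue $0$ occurs in Theorem \ref{t:exp}, and constants have no energy. Hence $\rho(s)\geq2\nu$, which proves \eqref{formula}.

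Now consider the damping $\sigma a$. For real $r$, the operator $P(-ir)=-\Delta+r^2-2r\sigma a$ is self-adjoint, and its second eigenvalue is positive at $r=0$. Fix a two-dimensional subspace of $C_c^\infty(\{a>0\})$. If $C'$ is large and $\sigma\geq C'$, the quadratic form of $P(-iC'/\sigma)$ is negative definite on this subspace. So the second eigenvalue vanishes for some $r\in(0,C'/\sigma)$, and $G\leq C'/\sigma$.

For large $\sigma$, \eqref{Lbounds} now gives $G\leq s_0\lambda_-\leq\Lambda(s_0)$. Here we use that $s_0$ does not depend on $\sigma$. For $s\geq s_0$ it follows that $2G\geq\rho(s)\geq\rho(s_0)=2G$, which is \eqref{formula}. \qed

\begin{proof}[Proof of Corollary \ref{c:surf}]
If $a$ is constant, then $G\leq a$, and \eqref{lebeau} gives $\rho(s)=2G$ for all $s$. So it suffices to show that $a$ is constant when (B) fails.

In that case $K$ contains arbitrarily long unstable arcs. Such arcs become dense in $S^*M$ (see for instance \cite[\S2]{DJN}), so $K=S^*M$. By the theorem of Lopes and Thieullen \cite{LT}, there is a continuous function $V$ such that
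\[
A_1-a_--(V\circ\Phi^1-V)\geq0 .
\]
The left side has integral zero for each minimizing measure, so it vanishes on $K=S^*M$. Thus $a-a_-$ has integral zero over every closed geodesic. On an Anosov manifold, a smooth function on $M$ with this property is zero \cite{DS}.
\end{proof}

\section{Decay from the Ehrenfest time on}\label{s:key}

This section proves Proposition \ref{p:key}. By \eqref{blocknorm}, we may assume $\theta\geq100\eps$. We take $\theta_0$ small, depending only on $(M,g)$. Constants that appear in exponents, and porosity constants, will not depend on $\eps,\theta,s,\nu$ or $\sigma$.

\subsection{Reduction to a short propagation}
Consider $l$ blocks with symbols $b_j$, durations $n_j$ and total duration $t$. Let $\Gamma$ be the set of $z$ such that $\Phi^{n_1+\dots+n_{j-1}}z\in\supp b_j$ for all $j$. We say that such a $z$ \emph{follows} the blocks. If $(l+3)\eps<1/2$, then
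\begin{equation}\label{chain}
B_l\cdots B_1=\Op(c)\,\cU_0^t+\cO(h^\infty)=\cU_0^t\Op(c')+\cO(h^\infty),
\end{equation}
with $c,c'$ bounded in $S_{(l+3)\eps}$, $\supp c\subset\Phi^t\Gamma$ and $\supp c'\subset\Gamma$.

To see this, apply the product formula and Lemma \ref{l:egorov} to the blocks one after another. Each block raises the index of the symbol class by an amount arbitrarily close to $\eps$. This gives the first equality. For the second, first write each $B_j$ as $\Op(c_j)\cU_0^{n_j}$, and then move the symbols to the right by the undamped version of the lemma.

Now put
\[
k_1=\lfloor1/(2\eps)\rfloor-4,\qquad k_2=k-2k_1,\qquad\vt=k_2\eps\in[\theta,\theta+10\eps].
\]
Apply \eqref{chain} to the first $k_1$ blocks, to the middle $k_2$ blocks and to the last $k_1$ blocks. Let $m$ be the duration of the middle group. Merging the symbols of the first two groups and dropping the outer unitary factors, we obtain
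\begin{equation}\label{reduced}
\|B_k\cdots B_1\|=\|\Op(c_+)\,\cU_0^m\Op(c_-)\|+\cO(h^\infty),
\end{equation}
where $c_\pm$ are bounded in $S_{1/2-\eps}$. Points of $\supp c_+$ follow the last $k_1$ blocks. Points of $\supp c_-$ have just followed the first $k_1$ blocks and go on to follow the middle ones. In particular,
\begin{equation}\label{middle}
\Psi_m=\vt L+\cO(1)\ \text{ on }\supp c_-,\qquad m\leq2\vt L/\lambda_- .
\end{equation}
We will use three scales:
\[
r=h^{1/2-7\eps}\ \ll\ r_0=h^{1/2-2\vt}\ \ll\ r_1=h^{1/2-4\vt}.
\]

\subsection{The uncertainty principle}
A set $X\subset\R^{d_1}$ is \emph{$\kappa$-porous on lines from $\ell_0$ to $\ell_1$} if every segment of length $\ell\in[\ell_0,\ell_1]$ contains a point $x$ with $B(x,\kappa\ell)\cap X=\emptyset$. We use the following consequence of \cite[Theorem 1.1]{Coh}, which for $d_1=1$ is due to \cite{BD}. If $X$ and $Y$ lie in cubes of bounded size and are $\kappa$-porous on lines from $\tilde h$ to $1$, then
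\begin{equation}\label{cohen}
\|\mathbf 1_X(x)\mathbf 1_Y(\tilde hD)\|\leq C\tilde h^{\beta_0},\qquad\beta_0=\beta_0(\kappa,d_1)>0 .
\end{equation}
We need a version for unbounded sets; compare \cite[\S2.4]{DJN}. Write $X(\ell)$ for the $\ell$-neighbourhood of $X$.

\begin{lem}\label{l:fup}
If $X,Y\subset\R^{d_1}$ are $\kappa$-porous on lines from $\tilde h$ to $1$, then
\[
\|\mathbf 1_{X(\tilde h)}(x)\mathbf 1_{Y(\tilde h)}(\tilde hD)\|\leq C\tilde h^{\beta_1},\qquad\beta_1=\beta_1(\kappa,d_1)\in(0,1).
\]
\end{lem}

\begin{proof}
Let $\eta>0$ be small. Take $f,g$ equal to $1$ on $X(\tilde h),Y(\tilde h)$, supported in $X(\tilde h^{1-\eta}),Y(\tilde h^{1-\eta})$, and smooth at scale $\tilde h^{1-\eta}$. Write $f=\sum f_j$ and $g=\sum g_l$ with a partition of unity indexed by $\mathbb Z^{d_1}$. Put $T_{jl}=f_j(x)g_l(\tilde hD)$.

The support of $f$ is covered by $\cO(\tilde h^{-d_1\eta})$ translates of $X(\kappa\tilde h/2)$, which is $\kappa/2$-porous on lines. The same holds for $g$. So \eqref{cohen} gives $\|T_{jl}\|\leq C\tilde h^{\beta_0-2d_1\eta}$, with $\beta_0=\beta_0(\kappa/2,d_1)$.

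If $D_0=|j-j'|+|l-l'|$ exceeds a fixed constant, then $T_{jl}^*T_{j'l'}$ and $T_{jl}T_{j'l'}^*$ are $\cO((\tilde h^\eta/D_0)^N)$ for every $N$. Indeed, either the two middle factors have disjoint supports, or we can integrate by parts. The Cotlar--Stein lemma concludes the proof.
\end{proof}

\subsection{Porosity of the supports}
Let $F^+$ be the sum of $E^w$, the stable bundle, the flow direction and the radial direction. It is an invariant complement of $E^{uu}$ in $T\cE$. After decreasing $c$, we have $\|d\Phi^t|_{F^+}\|\leq Ce^{-ct}J_t$ for $t\geq0$. The involution $\xi\mapsto-\xi$ reverses time and preserves $K$. It maps $E^{uu},F^+$ to bundles $E^{ss},F^-$, which have the same properties for the reversed flow.

We work in the canonical coordinates given by a finite atlas of $M$. An \emph{unstable coordinate} at $z_0$ is an affine map $y$ with values in $\R^{d_1}$ such that $y(z_0)=0$, $\ker dy=F^+(z_0)$, and $|dy(v)|\asymp|v|$ on $E^{uu}(z_0)$. Here the constants depend only on $(M,g)$. A \emph{stable coordinate} is defined in the same way with $F^-$ and $E^{ss}$.

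\begin{lem}\label{l:shadow}
Let $y$ be an unstable coordinate at $z_0$, let $z,z'$ be at distance $\cO(r_1)$ from $z_0$, and put $e=|y(z)-y(z')|+h^{1/2}$. There is $c_1>0$ such that, if $t\geq0$ and $h^{-1/3}\leq J_t(z)\leq c_1/e$, then
\[
d(\Phi^tz,\Phi^tz')\leq CJ_t(z)\,e,\qquad J_t(z')\asymp J_t(z).
\]
\end{lem}

\begin{proof}
Let $t_1=L/(10\lambda_+)$, so that $t_1\leq t$ for small $h$. We use Lemma \ref{l:flow} with the majorant $\psi_0$. It shows that $J_{t_1}$ has comparable values at $z,z',z_0$, and that $D^2\Phi^{t_1}=\cO(h^{-1/5})$. Split $z-z'$ along $E^{uu}(z_0)\oplus F^+(z_0)$. Taylor's formula at $z_0$ gives
\[
d(\Phi^{t_1}z,\Phi^{t_1}z')\leq CJ_{t_1}(z)\big(|y(z)-y(z')|+h^{c/(10\lambda_+)}r_1\big)+Ch^{-1/5}r_1^2 .
\]
For small $\theta_0$, this is at most $CJ_{t_1}(z)e$. Now apply Lemma \ref{l:flow}(b) between the times $t_1$ and $t$, and use \eqref{psi0}.
\end{proof}

Call a curve $\zeta:[0,1]\to\cE$ \emph{admissible} if it is tangent to $E^{uu}$, or to $E^{ss}$, and satisfies $C_1^{-1}\leq|\zeta'|\leq C_1$ and $|\zeta''|\leq C_1$. The constant $C_1$ depends only on $(M,g)$ and is fixed in the next proof. A $C^1$ limit of admissible curves is nonconstant, and by (B) it is not contained in $K$. By the Arzel\`a--Ascoli theorem, there is thus $\delta>0$ such that every admissible curve has diameter at least $6\delta$ and contains a point at distance at least $3\delta$ from $K$.

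Let $V_0$ be the closed $\delta$-neighbourhood of $K$, and cover $\cE$ by balls $V_1,\dots,V_q$ of radius $\delta$. Then, for each $i\in\{0,\dots,q\}$,
\begin{equation}\label{exit}
\text{every admissible curve has a point at distance}\geq2\delta\text{ from }V_i .
\end{equation}

Count time from the beginning of the last group of $k_1$ blocks, and let $n_+$ be the duration of that group. Let $I$ be the set of integer times in $[0,n_+)$ that belong to its last $5k_2$ blocks. For $z\in\supp c_+$, define the \emph{itinerary} $(i_t)_{t\in I}$ by letting $i_t$ be the least index with $\Phi^tz\in V_{i_t}$. Itineraries of points of $\supp c_-$ are defined in the same way, with backward orbits and the first $5k_2$ blocks.

\begin{lem}\label{l:porous}
There is $\kappa>0$, depending only on $(M,g)$ and $K$, such that the following holds for small $h$. Let $\Gamma$ be the set of points of $\supp c_+\cap B(z_0,r_1)$ with a given itinerary, and let $y$ be an unstable coordinate at $z_0$. Then $y(\Gamma)$ is $\kappa$-porous on lines from $r$ to $r_1$. The same holds for $c_-$ and stable coordinates.
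\end{lem}

\begin{proof}
Let $S$ be a segment of length $\ell\in[r,r_1]$. We may assume that $d(y(z),S)<\ell$ for some $z\in\Gamma$. Let $t$ be the first nonnegative integer with $J_t(z)\ell\geq c_2$, where $c_2$ is a constant much smaller than $c_1$.

We check that $t\in I$. Since $\Psi_{n_+}(z)\geq(1/2-5\eps)L$, \eqref{psi} gives $J_{n_+-1}(z)\geq h^{-1/2+6\eps}$. Hence $t<n_+$. On the other hand, $\Psi_t(z)\geq(1/2-4\vt)L-C$, whereas $\Psi_{\min I}(z)\leq(1/2-5\vt)L$. So $t\in I$.

Parametrize the local leaf tangent to $E^{uu}$ through $z_0$ by a uniformly smooth map $w$ with $y\circ w=\mathrm{id}$. By Lemma \ref{l:shadow}, $J_t(w(x))\asymp c_2/\ell$ for $x\in S$. Consider the curve $\Phi^t\circ w|_S$, parametrized by $[0,1]$. By (A), its speed is comparable to $1$. By Lemma \ref{l:flow}(a) with $\psi_0$, its second derivative is bounded. So it is admissible, for a suitable $C_1$.

By \eqref{exit}, there is $x\in S$ with $d(\Phi^tw(x),V_{i_t})\geq2\delta$. Suppose that $z'\in\Gamma$ and $|y(z')-x|<\kappa\ell$. Then Lemma \ref{l:shadow} gives
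\[
d(\Phi^tz',\Phi^tw(x))\leq C(\kappa+h^{7\eps})<\delta,
\]
provided $\kappa$ and $h$ are small. This contradicts $\Phi^tz'\in V_{i_t}$. The proof for $c_-$ is the same, with time reversed.
\end{proof}

We can now choose $\gamma$. Take $\beta_1$ from Lemma \ref{l:fup} for this $\kappa$. Let $\alpha>0$ be small, and let $\gamma\in(0,1)$ be given by Lemma \ref{l:weak} for $\alpha$ and $\delta$.

If at least $\alpha k_2$ of the $k$ blocks are strong, then \eqref{blocknorm} gives
\begin{equation}\label{strong}
\|B_k\cdots B_1\|\leq Ch^{\alpha\gamma\vt/(2\lambda_+)},
\end{equation}
which is a bound of the required form. Suppose from now on that fewer blocks are strong. We have $\#I\leq6\vt L/\lambda_-$. By Lemma \ref{l:weak} applied to the weak blocks, an itinerary has at most $8\alpha\vt L/\lambda_-$ nonzero letters. The number of itineraries is therefore at most $\exp(C\alpha\log(q/\alpha)\vt L)$. We fix $\alpha$ so small that
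\begin{equation}\label{count}
\text{each of }\supp c_\pm\text{ carries at most }h^{-\beta_1\vt/8}\text{ itineraries}.
\end{equation}

\subsection{The main estimate: proof of Proposition \ref{p:key}}
\emph{Localization.} Take a partition of unity $(\chi_i)$ near $\supp c_-$, bounded in $S_{1/2-2\vt}$, such that the supports have diameter at most $r_0$ and each meets a bounded number of the others. Keep only the functions whose support meets $\supp c_-$. Put
\[
T_i=\Op(c_+)\,\cU_0^m\Op(\chi_i)\Op(c_-).
\]
By \eqref{middle} and Lemmas \ref{l:flow}(b) and \ref{l:egorov},
\[
\cU_0^m\Op(\chi_i)=\Op(\chi_i')\,\cU_0^m+\cO(h^\infty),\qquad\supp\chi_i'\subset\Phi^m(\supp\chi_i),
\]
with $\chi_i'$ bounded in $S_{1/2-\vt/2}$. If $\chi_i$ and $\chi_j$ have disjoint supports, so do $\chi_i'$ and $\chi_j'$. The product formula then shows that $T_iT_j^*$ and $T_i^*T_j$ are $\cO(h^\infty)$. The number of indices is polynomial in $1/h$. By the Cotlar--Stein lemma, the norm in \eqref{reduced} is at most $C\max_i\|T_i\|+\cO(h^\infty)$.

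\smallskip
\emph{Coordinates.} Fix $i$ and a point $z_0\in\supp\chi_i\cap\supp c_-$. Put $z_0'=\Phi^mz_0$ and $J=J_m(z_0)$. Then
\begin{equation}\label{J}
C^{-1}h^{-\vt/(1+\eps)}\leq J\leq Ch^{-\vt},\qquad\supp\chi_i'\subset B(z_0',r_1).
\end{equation}
Let $y'$ be an unstable coordinate at $z_0'$. Define $y$ by requiring that $Jy$ be the linearization of $y'\circ\Phi^m$ at $z_0$. By (A) and the invariance of $F^+$, $y$ is an unstable coordinate at $z_0$.

Let $\Omega$ be the symplectic form. For $v\in E^{ss}$ and $v'\in F^+$,
\[
|\Omega(v,v')|=|\Omega(d\Phi^tv,d\Phi^tv')|\leq CJ_t^{-1}\cdot e^{-ct}J_t\,|v||v'|\longrightarrow0 .
\]
By counting dimensions, $E^{ss}$ is the symplectic orthogonal of $F^+$. Likewise $E^{uu}$ is that of $F^-$. So the Hamilton fields of the components of $y$ form a uniformly nondegenerate basis of $E^{ss}(z_0)$. Consequently there is a stable coordinate $\eta$ at $z_0$ with
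\begin{equation}\label{ccr}
\{y_j,y_l\}=\{\eta_j,\eta_l\}=0,\qquad\{\eta_j,y_l\}=\delta_{jl}.
\end{equation}

Put
\[
X=y'\big(\supp c_+\cap B(z_0',r_1)\big),\qquad Y=\eta\big(\supp c_-\cap B(z_0,r_1)\big).
\]
Choose $f,g\in C_c^\infty(\R^{d_1};[0,1])$ equal to $1$ near $X,Y$, supported in $X(r),Y(r)$, and smooth at scale $r$. Choose $b\in S_{1/2-2\vt}$ equal to $1$ on $B(z_0,2r_0)$ and supported in $B(z_0,3r_0)$.

Using the charts, we identify functions microlocalized near $z_0$ or $z_0'$ with functions on $\R^d$. A superscript $w$ denotes the Weyl quantization there. Let $\mathcal V$ be $\cU_0^m$ read in these charts, composed on both sides with microlocal cutoffs of class $S_0$ equal to $1$ near $z_0$ and $z_0'$. Put $W=\Op(\chi_i)\Op(c_-)$. The product formula gives, modulo $\cO(h^\infty)$,
\[
W=b^wW=g(\eta)^wW,\qquad\Op(c_+)\Op(\chi_i')=\Op(c_+)f(y')^w\Op(\chi_i').
\]
Hence
\begin{equation}\label{Ti}
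\|T_i\|\leq C\|f(y')^w\,\mathcal V\,b^wW\|+\cO(h^\infty).
\end{equation}

\smallskip
\emph{Linearization.} We claim that
\begin{equation}\label{inter}
\big\|\big(f(y')^w\mathcal V-\mathcal Vf(Jy)^w\big)b^w\big\|\leq Ch^{1/4}.
\end{equation}
By \eqref{middle}, $\Psi_m\leq C\vt L$ on all of $\cE$. We may therefore apply Lemma \ref{l:egorov} to $y'$, cut off to a fixed neighbourhood of $z_0'$. It shows that conjugation by $\cU_0^m$ turns this symbol into $y'\circ\Phi^m$, up to an operator of norm $\cO(h^{1-C\vt})$. The difference $y'\circ\Phi^m-Jy$ vanishes to second order at $z_0$. By Lemma \ref{l:flow}(a), its derivatives of order $j\geq0$ on $B(z_0,8r_0)$ are $\cO(h^{-C\vt}r_0^{2-j})$. Therefore
\begin{equation}\label{first}
\big\|\big(y'^w\mathcal V-\mathcal VJy^w\big)\tilde b^w\big\|\leq Ch^{1-C\vt}
\end{equation}
for $\tilde b$ bounded in $S_{1/2-2\vt}$ and supported in $B(z_0,4r_0)$.

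For $p\in\R^{d_1}$, Duhamel's formula reads
\[
e^{ip\cdot y'^w}\mathcal V-\mathcal Ve^{iJp\cdot y^w}=i\int_0^1e^{i(1-t)p\cdot y'^w}\,p\cdot\big(y'^w\mathcal V-\mathcal VJy^w\big)\,e^{itJp\cdot y^w}dt .
\]
Conjugation by $e^{itJp\cdot y^w}$ translates the symbol $b$ by $\cO(hJ|p|)$. If $|p|\leq h^{-1/2}$, this is $o(r_0)$. For such $p$, \eqref{first} shows that the left side, composed with $b^w$, has norm $\cO(h^{1/2-C\vt})$.

Now integrate against $\hat f(p)$. We have $\|\hat f\|_{L^1}\leq C(r_1/r)^{d_1}\leq Ch^{-4d_1\vt}$. The region $|p|\geq h^{-1/2}$ contributes $\cO(h^\infty)$, since $f$ is smooth at scale $r=h^{1/2-7\eps}$. This proves \eqref{inter} for small $\theta_0$.

\smallskip
\emph{Conclusion.} By \eqref{Ti} and \eqref{inter},
\[
\|T_i\|\leq C\|f(Jy)^wg(\eta)^w\|+Ch^{1/4}.
\]
By \eqref{ccr} and the covariance of the Weyl quantization under affine symplectic maps, the norm on the right equals $\|f(Jx)g(hD)\|$ on $L^2(\R^{d_1})$. Put $R=hJ/r$ and $\tilde h=r/R=h^{-14\eps}/J$. By \eqref{J} and $\vt\geq100\eps$, we have $R\leq r_1$ and $\tilde h\leq h^{\vt/2}$. After a dilation, the norm becomes
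\[
\|f(Rx)\,g(R\tilde hD)\| .
\]
The functions $f(R\,\cdot)$ and $g(R\,\cdot)$ are supported in the $\tilde h$-neighbourhoods of $X/R$ and $Y/R$. By Lemma \ref{l:porous} and \eqref{count}, each of these two sets is a union of at most $h^{-\beta_1\vt/8}$ sets that are $\kappa$-porous on lines from $\tilde h$ to $1$. Lemma \ref{l:fup} and the triangle inequality give
\[
\|T_i\|\leq Ch^{-\beta_1\vt/4}\,\tilde h^{\beta_1}+Ch^{1/4}\leq Ch^{\beta_1\vt/4}.
\]
Since $\vt\geq\theta$, this bound and \eqref{strong} prove Proposition \ref{p:key} with
\[
\beta=\min\big(\beta_1/4,\ \alpha\gamma/(2\lambda_+)\big).
\]
The constants $\theta_0,\delta,\kappa,\beta_1,\alpha$ depend only on $(M,g)$ and $K$. By Lemma \ref{l:weak}, the same $\gamma$ serves for all the dampings $\sigma a$ with $\sigma\geq1$. \qed

\appendix
\section{Semiclassical analysis up to the local Ehrenfest time}\label{app}

For $0\leq\delta<1/2$, let $S_\delta$ be the class of symbols supported in $\cE$ whose derivatives of order $j$ are $\cO_j(h^{-\delta j})$. We fix a quantization $\Op$ on $M$. The following facts are standard, and they hold uniformly on bounded sets of symbols; see \cite{Zw}, \cite[\S2]{DW} and \cite[Appendix A]{DJN}.

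The operators $\Op(b)$, $b\in S_\delta$, are bounded on $L^2$. We have the product formula $\Op(b)\Op(c)=\Op(b\#c)+\cO(h^\infty)$, where $b\#c\in S_\delta$ is supported in $\supp b\cap\supp c$. Adjoints and changes of quantization do not enlarge supports, and a change of quantization alters the symbol by $\cO(h^{1-2\delta})$ in $S_\delta$. Finally, Egorov's theorem at time $\pm1$ reads
\begin{equation}\label{onestep}
\cU^{\pm1}\Op(c)\,\cU_0^{\mp1}=\Op\Big(\sum_{j<N}h^j(D_j^\pm c)\circ\Phi^{\mp1}\Big)+\cO(h^{N(1-2\delta)}).
\end{equation}
Here $D_j^\pm$ is a differential operator of order at most $2j$, and $D_0^\pm$ is multiplication by $e^{-A_{\pm1}}$.

The next lemma is a damped form of Egorov's theorem up to the local Ehrenfest time; compare \cite{Riv,DJN}. It holds for any geodesic flow.

\begin{lem}\label{l:egorov}
Let $\psi$ be a majorant, and let $\delta,\ell\geq0$ satisfy $\delta+\ell<\delta'<1/2$. Let $c\in S_\delta$ and $n\in\mathbb Z$ be such that $\Psi_n\leq\ell L+\cO(1)$ on $\supp c$. Put $w=\sup_{\supp c}e^{-A_n}$. Then
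\[
\cU^n\Op(c)=w\Op(\tilde c)\,\cU_0^n+\cO(h^\infty),
\]
where $\tilde c$ is bounded in $S_{\delta'}$, is supported in $\Phi^n(\supp c)$, and satisfies
\[
\tilde c=w^{-1}(e^{-A_n}c)\circ\Phi^{-n}+\cO(h^{1-2\delta'})\quad\text{in }S_{\delta'}.
\]
The same holds with $\cU_0$ in place of $\cU$ and $0$ in place of $A_n$.
\end{lem}

\begin{proof}
We treat $n\geq0$; the other case is identical. Since $\psi>0$, we have $n=\cO(L)$. So all damping factors and the norms of all propagators below lie between $h^C$ and $h^{-C}$. Define $c_0^{(0)}=c$, $c_j^{(0)}=0$ for $j\geq1$, and
\[
c_j^{(l+1)}=\sum_{i=0}^j\big(D_i^+c_{j-i}^{(l)}\big)\circ\Phi^{-1}.
\]
Then $c_j^{(l)}$ is supported in $\Phi^l(\supp c)$ and is a sum of at most $(l+1)^j$ terms. Each term is obtained from $c$ by applying at most $j$ differential operators, of total order at most $2j$, separated by transports $f\mapsto(e^{-A_t}f)\circ\Phi^{-t}$.

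Suppose that the derivatives of order $p$ of $f$ at $z$ are $\cO_p(bR^p)$ for all $p\geq0$, where $R\geq1$. By Lemma \ref{l:flow}(a), those of its transport at $\Phi^tz$ are
\[
\cO_p\big(b\,e^{-A_t(z)}(Re^{\Psi_t(z)})^p\big).
\]
Each term involves at most $j+1$ transports. Hence, for $z\in\supp c$ and $l\leq n$,
\[
|D^pc_j^{(l)}(\Phi^lz)|\leq C_{jp}\,L^j\,e^{-A_l(z)}\,h^{-(\delta+\ell)(p+2j)}.
\]
Apply \eqref{onestep} in the class $S_{\delta'}$ at each of the $n$ steps, and add the errors. We get
\[
\cU^n\Op(c)\,\cU_0^{-n}=\Op\Big(\sum_{j<N}h^jc_j^{(n)}\Big)+\cO\big(h^{N(1-2\delta')-C}\big),
\]
with $C$ independent of $N$. We take for $\tilde c$ a Borel sum of the symbols $w^{-1}h^jc_j^{(n)}$.
\end{proof}

\end{document}
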